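# Condensation in Random Contingency Tables with Sparse Hubs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a uniformly random contingency table in which $k$ hub rows and columns have sum about $BCn$, and $n$ background rows and columns have sum about $Cn$. Mass is expected to condense in the hub corner once $B$ exceeds $B_c=1+\sqrt{1+1/C}$. Dittmer, Lyu and Pak proved this for $k=\lfloor n^\delta\rfloor$ with $\delta>1/2$, and left conjectures for the remaining range, which contains Barvinok's example $k=1$. We find the limit law of the corner entry for every $k=o(n)$ and every $B$, including $B=B_c$. The transition occurs for a single hub, and the supercritical limit is then normal. The normal limit conjectured for $0<\delta<1/2$ is false, and the true limit is exponential. The conjectured limit theorem for row sums holds exactly when $\delta<1/2$, and we give the corrected central limit theorem for all $k=o(n)$. Our proofs treat the table as a sparse $\beta$-model whose parameters have different effective sample sizes. The method also gives a geometric approximation for single entries under arbitrary growing margins.

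***Key words:*** contingency table; effective sample size; Lorentzian polynomial; phase transition; sparse $\beta$-model.

## 1 Introduction

Nonnegative integer matrices with fixed margins arise as two-way tables in statistics and as weighted bipartite networks with given node strengths. The uniform distribution on them is the reference law of the volume test (Diaconis and Efron, 1985). It is well understood when all margins are alike. However, a few heavy rows and columns can change its behaviour abruptly, even when their sums are only a few times the others. This paper describes that change.

Let $X$ be uniform among the $(k+n)\times(k+n)$ nonnegative integer matrices whose row sums and column sums both equal
$$(\underbrace{r_1,\dots,r_1}_{k\text{ hubs}},\ \underbrace{r_0,\dots,r_0}_{n\text{ background}}),\qquad r_1\approx BCn,\quad r_0\approx Cn. \tag{1}$$
Write $A$ for the $k\times k$ corner of $X$, and $S$ for the sum of row 1 over the background columns. Put
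$$B_c=1+\sqrt{1+1/C},\qquad w=B_cC(1+B_cC).$$

Barvinok (2010) observed that for $k=C=1$ and $B=3$, the maximum entropy approximation to $X$ has a corner entry of order $n$. Dittmer, Lyu and Pak (2020) took $k=\lfloor n^\delta\rfloor$, $r_1=\lfloor BCn\rfloor$ and $r_0=\lfloor Cn\rfloor$. For $1/2<\delta<1$ they proved that $X_{11}$ is approximately geometric, with bounded mean if $B<B_c$ and mean asymptotic to $C(B-B_c)n^{1-\delta}$ if $B>B_c$. They did not treat the corner at $B=B_c$, and they made three conjectures.

1. **Barvinok's case.** The transition also occurs for $\delta=0$. Simulations suggest a geometric limit below $B_c$ and a normal limit above it.
2. **Their Conjecture 3.2.** For $0<\delta<1/2$ and $B>B_c$, the entry $X_{11}$ is asymptotically normal with mean $C(B-B_c)n^{1-\delta}$ and variance $wn^{1-\delta}$.
3. **Their Conjecture 3.1.** For $0<\delta<1$, we have $(S-BCn)/\sqrt n\to0$ almost surely if $B<B_c$, and $(S-B_cCn)/\sqrt{wn}\Rightarrow N(0,1)$ if $B>B_c$.

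Their method transfers rare events from a table with independent entries, at a cost $e^{O(n\log n)}$. The $k^2$ corner cells can pay this cost only when $\delta>1/2$. Lyu and Mukherjee (2024) developed the method for *tame* margins, whose maximum entropy entries stay bounded away from zero and infinity. The enumeration formula of Barvinok and Hartigan (2012) requires these entries to be of the same order, and it applies below $B_c$ (Wu, 2020). Both conditions fail when $B\ge B_c$. Recent work gives counting bounds for integer flows (Leake and Mohammadi Yekta, 2026), results for Poisson-weighted tables (Duan, Lyu and Powell, 2026), and an exact polynomial-time sampler (OpenAI, 2026). To our knowledge, the three conjectures have remained open.

We settle all three. The first is true, the second is false, and the third is true exactly when $\delta<1/2$. We also determine the critical window.

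Our starting point is an idea of Stein, Feng and Leng (2020), who build on Chen, Kato and Leng (2021). They describe a network by one global parameter and a sparse vector of hub parameters. The former has effective sample size of order $n^2$ and the latter of order $n$, and this separation lets them infer the global parameter without correcting for the hubs. We apply the same accounting to (1). Each hub parameter is read off from the $n$ cells joining that hub to the background, and the global parameter from the $n^2$ background cells. The corner enters neither count, however much mass it holds. The resulting plug-in formula has relative error $O(1/n)$ in every phase. We borrow this decomposition, but none of their theorems.

Two other tools come from elsewhere. The first is the theory of Lorentzian polynomials (Brändén and Huh, 2020), applied to such counts by Huh, Matherne, Mészáros and St. Dizier (2022) and by Brändén, Leake and Pak (2023). The second is the estimation of ratios of counts by switching; see Greenhill and McKay (2008) and Liebenau and Wormald (2024). We use the first to obtain variance bounds, and these make the second effective for dense tables with unbounded entries.

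Section 2 gives the law of the corner, and Section 3 the central limit theorem. Section 4 treats arbitrary margins, and Section 5 concludes. All proofs are in the Supplementary Materials.

### 1.1 Notation

Let $\theta(x)=x/(1+x)$. The law $\mathrm{Geom}(z)$ has mean $z$ and puts mass $(1-\theta(z))\theta(z)^t$ on $t=0,1,\dots$. We write $d_{TV}$ for total variation distance, $E_{ij}$ for a matrix unit, and $A_{i+},A_{+j}$ for row and column sums. The relation $f\sim g$ means $f/g\to1$, and $f\lesssim g$ means $f=O(g)$. Implied constants are absolute in Section 4 and Appendices A and D. Elsewhere they may depend on the sequence of margins, and $n$ is taken large.

## 2 Tables with Sparse Hubs

**Assumption 1.** The constants $B,C>0$ are fixed, $r_0=Cn+O(1)$, $r_1/n\to BC$, and $1\le k=o(n)$.

For any positive margins, the *typical table* $(z_{ij})$ is the nonnegative real matrix with those margins that maximizes $\sum_{ij}[(z_{ij}+1)\log(z_{ij}+1)-z_{ij}\log z_{ij}]$. It is unique and positive, and $\theta(z_{ij})=\bar x_i\bar y_j$ for some positive $\bar x_i,\bar y_j$ (Barvinok, 2010, Lemma 2.2). For the margins (1), this says
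$$\log\theta(z_{ij})=\alpha+\beta_i+\beta_j,\qquad \beta_i=0\text{ for background }i,$$
which is a sparse $\beta$-model with geometric weights.

Call a cell *bulk*, *side* or *corner* according as it has 0, 1 or 2 hub indices. The corresponding typical values satisfy
$$nz_0+kz_1=r_0,\qquad nz_1+kz_2=r_1,\qquad \theta(z_0)\theta(z_2)=\theta(z_1)^2. \tag{2}$$
We measure distance from criticality by $x_n=r_1-B_cCn$. The next lemma extends calculations of Dittmer, Lyu and Pak (2020).

**Lemma 1.** *Under Assumption 1, $z_0\to C$ and $z_1\to C\min(B,B_c)$. Moreover:*

*(a) If $B<B_c$, then $z_2\to z_*:=B^2(1+C)/[(B_c-B)(B+B_c-2)]$.*

*(b) If $B\ge B_c$, then $z_2\sim\big(x_n+\sqrt{x_n^2+2wkn}\big)/(2k)$.*

*(c) If $B>B_c$, then $nz_1=B_cCn-\kappa k+o(k)+O(1)$, where*
$$\kappa=\frac w2\Big[\frac1{C(B-B_c)}+\frac{B_c}{1+C}\Big]>0.$$

### 2.1 Theory

The corner determines how much mass is left for the other cells. Set
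$$s_i=r_1-A_{i+},\qquad s_j'=r_1-A_{+j},\qquad s_0=r_0-\frac1n\sum_{i\le k}s_i,$$
so that $S=s_1$. Given $A$, the side cells have means $s_i/n$ or $s'_j/n$, and the bulk cells have mean $s_0/n$. Let $\pi$ be the probability mass function of $A$, and put $\Theta_{ij}=\pi(A+E_{ij})/\pi(A)$.

**Proposition 1.** *Under Assumption 1, $\Theta_{ij}\lesssim1$ and $\operatorname{Var}(S)\lesssim n$. For fixed $\varepsilon>0$, uniformly on the event $s_i,s_j'\ge\varepsilon n$,*
$$\Theta_{ij}=\frac{\theta(s_i/n)\,\theta(s_j'/n)}{\theta(s_0/n)}\,\big(1+O(1/n)\big). \tag{3}$$

The right side of (3) is the sparse $\beta$-model fitted to the side and bulk cells alone. Its error does not grow with $k$ or with the size of the corner entries. We now state the first main result.

**Theorem 1.** *Under Assumption 1, $\mathbb EX_{11}=z_2+O(\sqrt n/k)$ and*
$$d_{TV}\big(X_{11},\mathrm{Geom}(z_2)\big)\lesssim\min\Big\{\frac{z_2^2}{n},\ \frac{\log(2k)}{\sqrt k}\Big\}.$$
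*Side and bulk entries are within $O(n^{-1/2})$ of $\mathrm{Geom}(z_1)$ and $\mathrm{Geom}(z_0)$ in total variation.*

Combining this with Lemma 1 gives the following.

**Corollary 1.** *Suppose also that $r_1=BCn+O(1)$. If $B<B_c$, then $X_{11}\Rightarrow\mathrm{Geom}(z_*)$. If $k\to\infty$, however slowly, then*
$$\frac{X_{11}}{\sqrt{wn/(2k)}}\Rightarrow\mathrm{Exp}(1)\quad(B=B_c),\qquad \frac{X_{11}}{C(B-B_c)n/k}\Rightarrow\mathrm{Exp}(1)\quad(B>B_c).$$

Thus the second conjecture fails for every $0<\delta<1/2$. The corner entry fluctuates on the scale of its mean, and its limit law does not change at $\delta=1/2$. New limits appear only when $k$ is bounded.

**Theorem 2.** *Under Assumption 1, let $k$ be fixed and suppose $x_n/\sqrt{wn}\to x\in[-\infty,\infty]$.*

*(a) If $x=-\infty$, then $d_{TV}(X_{11},\mathrm{Geom}(z_2))\to0$.*

*(b) If $x$ is finite, then $A/\sqrt{wn}$ converges in law to the distribution on $[0,\infty)^{k\times k}$ with density proportional to*
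$$\exp\Big\{-\frac12\sum_i(u_{i+}-x)^2-\frac12\sum_j(u_{+j}-x)^2\Big\}.$$

*(c) If $x=\infty$, then $A/x_n$ converges in law to a uniformly distributed $k\times k$ doubly stochastic matrix.*

The limits in (b) and (c) have lighter tails than the exponential law. Passing to subsequences, we see that $d_{TV}(X_{11},\mathrm{Geom}(z_2))\to0$ *if and only if* $\min(z_2^2/n,1/k)\to0$.

## 3 Asymptotic Normality

Above $B_c$, the individual corner entries fluctuate on the scale $n/k$. Their row sums fluctuate on the scale $\sqrt n$, because they are tied to the $n$ side cells.

**Theorem 3.** *Under Assumption 1 with $B>B_c$,*
$$\frac{S-nz_1}{\sqrt{wn\,(1-1/(2k))}}\Rightarrow N(0,1).$$

By Lemma 1(c), the centring $nz_1$ differs from $B_cCn$ by about $\kappa k$. This decides the third conjecture.

**Corollary 2.** *Let $k=\lfloor n^\delta\rfloor$, $r_1=\lfloor BCn\rfloor$ and $r_0=\lfloor Cn\rfloor$. Both assertions of Conjecture 3.1 of Dittmer, Lyu and Pak (2020) hold for $0<\delta<1/2$. Both fail for $1/2\le\delta<1$.*

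For a single hub, $X_{11}=r_1-S$. Corollary 1, Theorem 2(b) and Theorem 3 then prove the first conjecture.

**Corollary 3.** *Under Assumption 1, let $k=1$ and $r_1=BCn+O(1)$, and let $G\sim N(0,w/2)$. Then*
$$X_{11}\Rightarrow\mathrm{Geom}(z_*)\ \ (B<B_c),\qquad \frac{X_{11}}{\sqrt n}\Rightarrow|G|\ \ (B=B_c),$$
$$\frac{X_{11}-C(B-B_c)n}{\sqrt n}\Rightarrow G\ \ (B>B_c).$$

For example, with margins $(2n,n,\dots,n)$ the corner entry converges to $\mathrm{Geom}(8)$. With Barvinok's margins $(3n,n,\dots,n)$ it is asymptotically normal, with mean $(2-\sqrt2)n$ and variance $(2+3/\sqrt2)n$.

## 4 Arbitrary Margins

Barvinok (2010, Section 1.8) asked whether a single entry is asymptotically geometric as the table grows. Lyu and Mukherjee (2024) answered this for cloned margins, which are tame. Our method needs no symmetry, tameness or bound on ratios of margins.

For an $m\times n$ table with row sums $r_i$ and column sums $c_j$, define
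$$\Lambda=\min\Big\{\min_ir_i,\ \min_jc_j,\ \sum_j\min(1,c_j/m),\ \sum_i\min(1,r_i/n)\Big\}.$$
Up to a constant, this is a lower bound on the effective sample size of every row and column parameter. For square tables, $\Lambda$ is at least the minimum of $n$ and the smallest margin.

**Theorem 4.** *There is an absolute constant $\Lambda_0$ such that, whenever $\Lambda\ge\Lambda_0$, every cell satisfies*
$$\Big|\frac{\mathbb P(X_{ij}\ge1)}{\theta(z_{ij})}-1\Big|\lesssim\Lambda^{-1/4},\qquad d_{TV}\big(X_{ij},\mathrm{Geom}(z_{ij})\big)\lesssim z_{ij}\Lambda^{-1/4}.$$

In particular, a cell with bounded typical value is asymptotically geometric even when other cells condense.

## 5 Conclusion

We have determined the law of the corner for all sparse hub counts and in all three phases. The argument rests on one fact: the parameters governing the corner can be read off accurately from cells outside it.

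Two questions remain. We do not expect the exponent $1/4$ in Theorem 4 to be optimal. We have also not derived limit laws for condensed entries when the hubs have unequal margins.

## References

Atkinson, F. V., Watterson, G. A. and Moran, P. A. P. (1960). A matrix inequality. *Quart. J. Math.* 11.

Barvinok, A. (2010). What does a random contingency table look like? *Combin. Probab. Comput.* 19.

Barvinok, A. and Hartigan, J. A. (2012). An asymptotic formula for the number of non-negative integer matrices with prescribed row and column sums. *Trans. Amer. Math. Soc.* 364.

Brändén, P. and Huh, J. (2020). Lorentzian polynomials. *Ann. of Math.* 192.

Brändén, P., Leake, J. and Pak, I. (2023). Lower bounds for contingency tables via Lorentzian polynomials. *Israel J. Math.* 253.

Chen, M., Kato, K. and Leng, C. (2021). Analysis of networks via the sparse $\beta$-model. *J. R. Stat. Soc. B* 83.

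Diaconis, P. and Efron, B. (1985). Testing for independence in a two-way table: new interpretations of the chi-square statistic. *Ann. Statist.* 13.

Dittmer, S., Lyu, H. and Pak, I. (2020). Phase transition in random contingency tables with non-uniform margins. *Trans. Amer. Math. Soc.* 373. Conjectures are numbered as in arXiv:1903.08743.

Duan, D., Lyu, H. and Powell, W. (2026). Poisson contingency tables, Gibbs permutations, and entropic optimal transport. arXiv:2610.14616.

Greenhill, C. and McKay, B. D. (2008). Asymptotic enumeration of sparse nonnegative integer matrices with specified row and column sums. *Adv. in Appl. Math.* 41.

Huh, J., Matherne, J., Mészáros, K. and St. Dizier, A. (2022). Logarithmic concavity of Schur and related polynomials. *Trans. Amer. Math. Soc.* 375.

Leake, J. and Mohammadi Yekta, M. (2026). New bounds for integer flows and Verma modules, via denormalized Lorentzian Laurent series. arXiv:2605.15136.

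Liebenau, A. and Wormald, N. (2024). Asymptotic enumeration of graphs by degree sequence, and the degree sequence of a random graph. *J. Eur. Math. Soc.* 26.

Lyu, H. and Mukherjee, S. (2024). Large random matrices with given margins. arXiv:2407.14942.

OpenAI (2026). Exact uniform sampling of contingency tables with arbitrary margins. Preprint, github.com/openai/math.

Stein, C. (1972). A bound for the error in the normal approximation to the distribution of a sum of dependent random variables. *Proc. Sixth Berkeley Symp.* 2.

Stein, S., Feng, R. and Leng, C. (2020). A sparse beta regression model for network analysis. arXiv:2010.13604.

Wu, D. (2020). A short note on asymptotic enumeration of contingency tables with non-uniform margins. arXiv:2010.05124.

# Supplementary Materials

## A Estimates for general tables

In this appendix, tables are supported on a fixed set $\mathcal E$ of allowed cells. For an integer margin vector $b=(r,c)$, let $T(b)$ be the number of such tables. When $T(b)>0$, let $X$ be uniform among them. Write $a_{ij}$ for the margin vector of $E_{ij}$, and $Y_{ij}=\mathbf 1\{X_{ij}\ge1\}$. For allowed cells $e_1,\dots,e_t$, possibly repeated, subtraction gives
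$$\mathbb P(X\ge E_{e_1}+\dots+E_{e_t})=T(b-a_{e_1}-\dots-a_{e_t})/T(b). \tag{4}$$

For a fixed allowed cell $e$, put $p(t)=\mathbb P(X_e\ge t)$, $\rho=p(1)$ and $\mu=\mathbb EX_e$. Let $q_t=p(t+1)/p(t)$, with $0/0=0$. Then
$$\theta(\mu)=\sum_{t\ge0}p(t)q_t\Big/\sum_{t\ge0}p(t). \tag{5}$$

### A.1 Log-concavity and a variance bound

Call a homogeneous polynomial $f=\sum f_\nu v^\nu$ *denormalized Lorentzian* if $\sum f_\nu v^\nu/\nu!$ is Lorentzian. We use three facts from Brändén and Huh (2020).

- Monomials have this property. So does $\sum_{t=0}^Dx^ty^{D-t}$, whose normalization is $(x+y)^D/D!$.
- Products preserve the property (their Corollary 3.8).
- If $f$ has the property and $|\nu|=\deg f-2$, then the matrix $(f_{\nu+e_u+e_{u'}})_{u,u'}$ has at most one positive eigenvalue. This matrix is the Hessian of a derivative of the normalization.

**Lemma 2.** *(a) The sequence $q_t$ is nonincreasing. Consequently $\theta(\mu)\le\rho$, $p(s+t)\le p(s)p(t)$, and*
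$$p(t)\le2^{-\lfloor t/t_0\rfloor},\qquad t_0=1+\lfloor2\mu\rfloor. \tag{6}$$

*(b) If $V$ is a sum of $Y_e$ over allowed cells in one row or one column, then $\operatorname{Var}V\le\mathbb EV$.*

*(c) If all cells are allowed and $r_i\ge r_{i'}$, then $X_{ij}$ stochastically dominates $X_{i'j}$ for each $j$. The same holds for columns.*

*Proof.* Fix a row $i$ and a large $D$, and let $d_j$ be the number of allowed cells in column $j$. The polynomial
$$f=x_i^2\prod_{(i',j)\in\mathcal E}\ \sum_{t=0}^Dx_{i'}^ty_j^{D-t}$$
is denormalized Lorentzian. Let $\nu$ be the exponent of $x^r\prod_jy_j^{Dd_j-c_j}$. The associated matrix has entry $T(b)$ at $(x_i,x_i)$, entry $T(b-a_{ij})$ at $(x_i,y_j)$, and entry $T(b-a_{ij}-a_{il})$ at $(y_j,y_l)$. It has at most one positive eigenvalue, and $T(b)>0$. So its Gram determinant on the $x_i$ direction and any other vector is nonpositive. That is, for real $\lambda_j$,
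$$T(b)\sum_{j,l}\lambda_j\lambda_lT(b-a_{ij}-a_{il})\le\Big(\sum_j\lambda_jT(b-a_{ij})\Big)^2. \tag{7}$$

Taking one nonzero $\lambda_j$, at the margins $b-ta_{ij}$, shows that $q_t$ is nonincreasing. The rest of (a) follows from (5) and Markov's inequality. Taking $\lambda$ to be an indicator and using (4) gives $\mathbb E[V(V-1)]\le(\mathbb EV)^2$. This is (b) for rows, and columns are symmetric.

For (c), fix all rows other than $i$ and $i'$. The number of completions with sum $s$ in row $i$ is the coefficient of $y^s$ in a product of polynomials $1+y+\dots+y^{\ell}$. Such a product is symmetric and unimodal. Hence $T$ is nonincreasing in $|r_i-r_{i'}|$ when $r_i+r_{i'}$ and the other margins are fixed. This gives $T(b-ta_{ij})\ge T(b-ta_{i'j})$. ∎

### A.2 The plug-in formula

Fix a row $i$, a column $j$, and sets $I,J$ such that $I\times J$, $\{i\}\times J$ and $I\times\{j\}$ are allowed. The cell $(i,j)$ itself need not be allowed. Define
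$$N_1=\sum_{j'\in J}Y_{ij'},\qquad N_2=\sum_{i'\in I}Y_{i'j},\qquad N_0=\sum_{I\times J}Y_{i'j'}.$$
The *effective sample size* is $L=\min\{\mathbb EN_1,\mathbb EN_2,\mathbb EN_0/|I|\}$. In Lemmas 3 and 4, $L$ is assumed to exceed a large absolute constant.

**Lemma 3.** *We have*
$$\frac{T(b-a_{ij})}{T(b)}=\frac{\mathbb EN_1\,\mathbb EN_2}{\mathbb EN_0}\big(1+O(1/L)\big).$$
*Replacing $b$ by $b-a_{ij}$ changes each of $\mathbb EN_0,\mathbb EN_1,\mathbb EN_2$ by a factor $1+O(1/L)$.*

*Proof.* **Step 1: a switching identity.** Write $\mathbb E'$ for expectation at the margins $b-a_{ij}$. For $(i',j')\in I\times J$, the map
$$X\mapsto X^{i'j'}=X+E_{i'j'}-E_{ij'}-E_{i'j}$$
is a bijection. It sends the tables with margins $b$ and $X\ge E_{ij'}+E_{i'j}$ to the tables with margins $b-a_{ij}$ and a positive $(i',j')$ entry. Let $Q$ be the number of pairs $(i',j')$ available at $X$. Then $N_1N_2-1\le Q\le N_1N_2$, and for every $f$,
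$$T(b-a_{ij})\,\mathbb E'[N_0f(X)]=T(b)\,\mathbb E\sum_{\text{available}}f(X^{i'j'}). \tag{8}$$

Let $V_0=N_0/|I|$, and let $V$ be any of $V_0,N_1,N_2$. Lemma 2(b), with Cauchy–Schwarz in the case of $V_0$, gives $\operatorname{Var}V\le\mathbb EV$ at all feasible margins. In particular $\mathbb EQ=\mathbb EN_1\mathbb EN_2(1+O(1/L))$. By (8) with $f=1$, the margins $b-a_{ij}$ are feasible, and the first assertion follows from the second.

**Step 2: a second-moment estimate.** For $\lambda>0$ and $y\ge0$, direct calculation gives
$$|\theta(\lambda y)-\theta(\lambda)|\le|y-1|,\qquad |\theta(\lambda y)-\theta(\lambda)-\lambda\theta'(\lambda)(y-1)|\le(y-1)^2.$$
Suppose that $U,U',W\ge0$ have mean one and variance at most $\epsilon$. Then, uniformly in $\lambda$,
$$\mathbb E[U\theta(\lambda W)]=\theta(\lambda)+O(\epsilon),\qquad \mathbb E[UU'\theta(\lambda W)]=\theta(\lambda)+O(\epsilon). \tag{9}$$
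For the second estimate, write $UU'=U+U'-1+(U-1)(U'-1)$ and use $0\le\theta\le1$.

**Step 3: comparing the means.** A switch changes $V$ by at most 2. Apply (8) with $f=\theta(V/\mathbb EV)$, divide by the case $f=1$, and use (9). This yields
$$\frac{\mathbb E'[V_0\,\theta(V/\mathbb EV)]}{\mathbb E'V_0}=\frac12+O(1/L). \tag{10}$$

For $V=V_0$, Jensen's inequality under the law biased by $V_0$ bounds the left side by $\theta((\mathbb E'V_0+1)/\mathbb EV_0)$. Hence $\mathbb E'V_0\ge L/2$. For general $V$, the left side is at most $\theta(\mathbb E'V/\mathbb EV)+(\mathbb E'V_0)^{-1/2}$. Hence $\mathbb E'V\ge L/2$.

We may now apply (9) under $\mathbb E'$, with $\epsilon=2/L$ and $\lambda=\mathbb E'V/\mathbb EV$. Then (10) becomes $\theta(\lambda)=1/2+O(1/L)$, so $\lambda=1+O(1/L)$. ∎

### A.3 Geometric approximation

Let $D(t)=p(t)(q_t-\theta(\mu))$. By (5), $\sum_tD(t)=0$. We claim that
$$d_{TV}(X_e,\mathrm{Geom}(\mu))\le\sum_t|D(t)|. \tag{11}$$
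Write $\theta=\theta(\mu)$ and $u(t)=p(t)-\theta^t$. Then $u(0)=0$ and $u(t+1)=\theta u(t)+D(t)$, so $(1-\theta)\sum|u(t)|\le\sum|D(t)|$. The two mass functions differ at $t$ by $(1-\theta)u(t)-D(t)$, which proves (11).

We will also use
$$d_{TV}(\mathrm{Geom}(\mu),\mathrm{Geom}(z))\le\frac{|\mu-z|}{1+\max(\mu,z)}. \tag{12}$$
This holds because, for $\mu\le z$, both mass functions dominate $(1-\theta(z))\theta(\mu)^t$.

**Lemma 4.** *In the setting of Lemma 3, suppose that $e=(i,j)$ is allowed. Then*
$$0\le\log\frac{\rho}{\theta(\mu)}\lesssim\min\Big(\frac\mu L,\frac1\mu\Big),\qquad d_{TV}(X_e,\mathrm{Geom}(\mu))\lesssim\frac{\mu(1+\mu)}L.$$

*Proof.* Apply Lemma 3 at $b,\ b-a_{ij},\ b-2a_{ij},\dots$. Each step lowers the effective sample size by $O(1)$, so it stays above $L/2$ for a small constant multiple of $L$ steps. In this range $q_{t+1}/q_t=1+O(1/L)$. Hence $q_t\ge\rho(1-Kt/L)$ for an absolute constant $K$. If $K$ is large enough, this bound is trivial beyond that range.

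By Lemma 2(a),
$$\sum_ttp(t)=\sum_{s\ge0}\sum_{t\ge1}p(s+t)\le\mu(1+\mu).$$
So (5) gives $\theta(\mu)\ge\rho(1-K\mu/L)$. Also $\theta(\mu)/\rho\ge1-1/\mu$, and the first claim follows. Finally, $\sum|D(t)|=2\sum D(t)_+\le2(1+\mu)(\rho-\theta(\mu))$, and (11) gives the second. ∎

Lemma 4 is useless once $\mu^2$ exceeds $L$. For such entries we switch many units at a time.

**Lemma 5.** *Let all cells be allowed. Suppose that $k$ rows have equal sums and $k$ columns have equal sums. Every cell $e$ of the resulting block satisfies $d_{TV}(X_e,\mathrm{Geom}(\mu))\lesssim k^{-1/2}\log(2k)$.*

*Proof.* The cells of the block have a common law. Fix $t\ge1$, and form the bipartite graph whose edges are the block cells with entry at least $t$. Let $g=g(X)$ be its number of edges, and let $d_i,d_j'$ be its degrees.

By the AM–GM inequality and convexity of $y\log y$, we have $\sum_{\text{edges}}d_id_j'\ge g^3/k^2$. This is the inequality of Atkinson, Watterson and Moran (1960). The number $P$ of three-edge paths therefore satisfies
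$$P=\sum_{\text{edges}}(d_i-1)(d'_j-1)\ge g^3/k^2-2kg,\qquad\text{so}\qquad \frac P{g+1}\ge\frac{g^2}{k^2}-3k.$$

Given a path with edges $(i,j'),(i,j),(i',j)$, set
$$X'=X+t(E_{ij}+E_{i'j'}-E_{ij'}-E_{i'j}).$$
The table $X'$ has the same margins as $X$. It satisfies $X'_{ij}\ge2t$, $X'_{i'j'}\ge t$ and $g(X')\le g(X)+1$. It also determines $X$ and the path, once the cells $(i,j)$ and $(i',j')$ are marked. There are at most $g(X')$ choices for the second mark, so $\mathbb E[P/(g+1)]\le k^2p(2t)$. Since $\mathbb Eg=k^2p(t)$, we obtain
$$p(2t)\ge p(t)^2-3/k. \tag{13}$$

By Lemma 2(a), the ratio $p(s+t)/(p(s)p(t))$ is nonincreasing in each variable where it is defined. For $v=\max(s,t)$ with $p(v)>0$, (13) gives
$$p(s)p(t)-p(s+t)\le\min\{p(v),\,3/(kp(v))\}\le\sqrt{3/k}.$$
The difference is zero if $p(v)=0$, and it is always at most $p(t)$.

The sequence $D(t)$ sums to zero and changes sign at most once, from positive to negative. Therefore
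$$\sum_t|D(t)|=2\max_s\Big(-\sum_{t\ge s}D(t)\Big)=\frac2{1+\mu}\max_s\sum_{t\ge1}\big[p(s)p(t)-p(s+t)\big].$$
By (6), the last sum is $O((1+\mu)k^{-1/2}\log(2k))$. Now apply (11). ∎

## B Proofs of Lemma 1, Theorem 1 and Proposition 1

### B.1 Proof of Lemma 1

Since $z_1\le r_1/n$, the first equation of (2) gives $z_0\to C$. Note that $\theta(B_cC)^2=\theta(C)$, so the third equation gives $\limsup z_1\le B_cC$. If $z_1$ has a subsequential limit below $BC$, then $z_2\to\infty$ along that subsequence, and the limit must be $B_cC$. Hence $z_1\to C\min(B,B_c)$. For $B<B_c$ we get $\theta(z_2)\to\theta(BC)^2/\theta(C)$, which rearranges to (a).

For $B\ge B_c$ we have $z_2\to\infty$. Take logarithms in the third equation and use $(\log\theta)'(y)=1/(y(1+y))$. This gives
$$\frac2w(z_1-B_cC)=-\frac{1+o(1)}{z_2}-(1+o(1))\frac{kB_c}{n(1+C)}+O(1/n). \tag{14}$$
Since $n(z_1-B_cC)=x_n-kz_2$, it follows that
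$$(1+o(1))kz_2^2-x_nz_2-(1+o(1))wn/2=0.$$
Solving for the positive root gives (b). For $B>B_c$, substituting $z_2\sim C(B-B_c)n/k$ in (14) gives (c). ∎

### B.2 Proof of Theorem 1

Let $\mu_0,\mu_1,\mu_2$ be the means of the three cell types, and let $\rho_0,\rho_1,\rho_2$ be their probabilities of being positive. The means satisfy the two linear equations in (2). So $\mu_1\lesssim1$ and $\mu_0\to C$. Lemma 2(c) gives $\mu_1\ge\mu_0$ if $r_1\ge r_0$, and $\mu_1\ge r_1/(n+k)$ otherwise. Thus $\mu_1$ is bounded away from zero.

Take $I$ and $J$ to be the background indices. For every cell, $L\ge n\min(\theta(\mu_0),\theta(\mu_1))\gtrsim n$. Lemma 3 gives
$$\rho_2=(\rho_1^2/\rho_0)(1+O(1/n)),$$
and Lemma 4 gives $\rho_h=\theta(\mu_h)(1+O(1/n))$ for $h=0,1$. Applying Lemma 4 to the corner shows that $1\lesssim\mu_2\lesssim n$ and
$$|\log\theta(\mu_2)-2\log\theta(\mu_1)+\log\theta(\mu_0)|\lesssim\epsilon_n:=\min(\mu_2/n,1/\mu_2)\le n^{-1/2}.$$

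For $y$ between $\mu_2$ and $z_2$, define
$$y_1=\frac{r_1-ky}n,\qquad y_0=\frac{r_0-ky_1}n,\qquad F(y)=\log\theta(y)-2\log\theta(y_1)+\log\theta(y_0).$$
Then $F(z_2)=0$ and $|F(\mu_2)|\lesssim\epsilon_n$. On this interval $y\gtrsim1$ and $0<y_1\lesssim1$, so $F'(y)\gtrsim y^{-2}+k/n$. Hence
$$\Big|\frac1{\mu_2}-\frac1{z_2}\Big|+\frac kn|\mu_2-z_2|\lesssim|F(\mu_2)|\lesssim\epsilon_n. \tag{15}$$
This gives $\mu_2=z_2+O(\sqrt n/k)$, and hence $\mu_h=z_h+O(n^{-1/2})$ for $h=0,1$. The claim for side and bulk cells follows from Lemma 4 and (12).

For the corner, (12) and (15) give
$$d_{TV}(\mathrm{Geom}(\mu_2),\mathrm{Geom}(z_2))\lesssim\min\Big\{\frac{\mu_2^2}n,\frac n{k\mu_2^2}\Big\}\le\min\Big\{\frac{\mu_2^2}n,\frac1{\sqrt k}\Big\}.$$
Together with Lemmas 4 and 5, this proves the stated bound with $\mu_2^2/n$ in place of $z_2^2/n$. If $z_2/\sqrt n$ is below a small constant, then (15) gives $\mu_2\le2z_2$. Otherwise the bound $z_2^2/n$ is trivial. ∎

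### B.3 Proof of Proposition 1

Let $T$ count tables in which the corner cells are forbidden, and let $b$ be the margins left after removing $A$. Given $A$, the rest of $X$ is uniform among these tables, and $\Theta_{ij}=T(b-a_{ij})/T(b)$. Again take $I$ and $J$ to be the background indices. Since $k=o(n)$, we have $s_0/n\to C$ uniformly in $A$.

By symmetry and Lemma 2(a), we have $\mathbb E'N_0\gtrsim n^2$ whenever $b-a_{ij}$ is feasible. Since $Q\le n^2$, identity (8) with $f=1$ gives $\Theta_{ij}\lesssim1$.

Given $A$, every bulk cell has $L\gtrsim n$. So does every side cell in a hub row with $s_i\ge\varepsilon n$, or in a hub column with $s_j'\ge\varepsilon n$. By Lemma 4, these cells are positive with conditional probabilities $\theta(s_0/n)$, $\theta(s_i/n)$ and $\theta(s'_j/n)$, each up to $O(1/n)$. Lemma 3 at the forbidden cell $(i,j)$ now gives (3).

For the variance, let $N$ count the positive side cells in row 1. Lemma 2(b) gives $\operatorname{Var}N\le n$, and $\mathbb EN=n\theta(\mu_1)+O(1)$. Fix $\varepsilon>0$ with $\varepsilon\le\theta(\mu_1)/2$ for all large $n$. Since $N\le S$, Chebyshev's inequality gives $\mathbb P(S<\varepsilon n)\lesssim1/n$.

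On the event $S\ge\varepsilon n$ we have $\mathbb E[N\mid A]=n\theta(S/n)+O(1)$. As $S\lesssim n$, it follows that
$$|S-n\mu_1|\lesssim|\mathbb E[N\mid A]-\mathbb EN|+1$$
on this event. The right side has second moment $O(n)$, and the complementary event contributes $O(n^2\cdot n^{-1})$. Hence $\operatorname{Var}S\lesssim n$. ∎

## C Proofs of Theorems 2 and 3

### C.1 Proof of Theorem 2

(a) Lemma 1 gives $z_2=o(\sqrt n)$, so Theorem 1 applies.

(b) Lemma 1 and Theorem 1 give $\mu_2\lesssim\sqrt n$, so $A/\sqrt n$ is tight. Fix $M$ and suppose that all entries of $A$ are at most $M\sqrt n$. Then $s_i$ and $s'_j$ equal $B_cCn+O(\sqrt n)$, and $s_0=Cn+O(1)$. By (3),
$$\log\Theta_{ij}=\frac{2x_n-A_{i+}-A_{+j}}{wn}+O(1/n).$$
Up to $O(1/n)$, this is the increment $\Phi(A+E_{ij})-\Phi(A)$ of
$$\Phi(A)=-\frac1{2wn}\Big[\sum_i(A_{i+}-x_n)^2+\sum_j(A_{+j}-x_n)^2\Big].$$
Sum along an increasing path from $0$ to $A$, which has $O(\sqrt n)$ steps. This gives
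$$\pi(A)/\pi(0)=e^{\Phi(A)-\Phi(0)}\big(1+O(n^{-1/2})\big).$$
Riemann sums give convergence of the law conditioned on each such cube. Tightness then allows $M\to\infty$.

(c) Here $kz_2\sim x_n$ and $\sqrt n=o(x_n)$. By Theorem 1 and Proposition 1, every margin of $A/x_n$ tends to one in probability. This proves the claim for $k=1$.

Let $k\ge2$. Given its margins, $A$ is uniform. So its upper left $(k-1)\times(k-1)$ block is uniform on the integer points of a polytope. After division by $x_n\to\infty$, the defining inequalities of this polytope converge to those of the polytope of doubly stochastic matrices. The latter is full-dimensional in these coordinates, and Riemann sums finish the proof. ∎

### C.2 Proof of Theorem 3

We use the characterization of the normal law from Stein (1972). Put
$$\sigma^2=n\mu_1(1+\mu_1),\qquad \ell=k\mu_2,\qquad \Theta_*=\theta(\mu_1)^2/\theta(\mu_0).$$
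By Lemma 1 and (15), $\sigma^2\sim wn$, $\ell\sim C(B-B_c)n$ and $\Theta_*\to1$. Define
$$\xi_i=\frac{s_i-n\mu_1}\sigma,\qquad \xi_j'=\frac{s_j'-n\mu_1}\sigma,\qquad \bar\xi=\frac1k\sum_i\xi_i=\frac1k\sum_j\xi_j'.$$
These variables have mean zero and, by Proposition 1, bounded second moments. Also $A_{i+}=\ell-\sigma\xi_i$ and $A_{+j}=\ell-\sigma\xi'_j$. Let $g$ be bounded, with two bounded derivatives.

**Step 1: an exact identity.** The support of $\pi$ is closed under decreasing an entry. The definition of $\Theta_{ij}$ therefore gives, for each hub row $i$,
$$\mathbb E\Big[A_{i+}\,g\big(\xi_1+\mathbf 1_{i=1}/\sigma\big)\Big]=\mathbb E\Big[g(\xi_1)\sum_{j\le k}(A_{ij}+1)\Theta_{ij}\Big]. \tag{16}$$

**Step 2: linearization.** We have $s_0/n=\mu_0-k\sigma\bar\xi/n^2$. Taylor expansion of (3) gives
$$\Theta_{ij}=\Theta_*\Big(1+\frac{\xi_i+\xi_j'}\sigma\Big)+O\Big(\frac{1+\xi_i^2+\xi_j'^2}n+\frac{k|\bar\xi|}{n^{3/2}}\Big). \tag{17}$$
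Here we take $\varepsilon\le\mu_1/2$ in Proposition 1. The expansion also holds when $s_i<\varepsilon n$ or $s_j'<\varepsilon n$. In that case $\Theta_{ij}$ and the main term are bounded, while the error term is at least a constant.

We have $\sum_j(A_{ij}+1)\lesssim n$. By exchangeability of the hub rows,
$$\sum_j\mathbb E[(A_{ij}+1)\xi_j'^2]=\frac1k\sum_j\mathbb E[(A_{+j}+k)\xi_j'^2]\lesssim n.$$
So the error in (17) contributes $O(1+k/\sqrt n)=o(\sqrt n)$ to (16).

**Step 3: the column term.** Let $\tilde A_{ij}$ be the conditional mean of $A_{ij}$ given the margins of $A$. Given these margins, $A$ is uniform. By Lemma 2(c), the differences $\tilde A_{ij}-\tilde A_{i'j}$ have the same sign for all $j$. Thus
$$\sum_j|\tilde A_{ij}-\tilde A_{i'j}|=\sigma|\xi_i-\xi_{i'}|.$$
Averaging over $i'$ gives $\sum_j|\tilde A_{ij}-A_{+j}/k|\le\frac\sigma k\sum_{i'}|\xi_i-\xi_{i'}|$. Hence
$$\sum_j(\tilde A_{ij}+1)\xi_j'=(\ell+k)\bar\xi-\frac\sigma k\sum_j\xi_j'^2+O\Big(\max_j|\xi_j'|\cdot\frac\sigma k\sum_{i'}|\xi_i-\xi_{i'}|\Big).$$
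Since $\mathbb E\max_j\xi_j'^2\lesssim k$, the last two terms have $L^1$ norm $O(\sigma\sqrt k)$. They enter (16) divided by $\sigma$, so they contribute $o(\sqrt n)$.

**Step 4: the limit.** Write $g$ for $g(\xi_1)$, and likewise for $g'$. Expanding the left side of (16) and using Steps 2 and 3, we obtain, uniformly in $i$,
$$\ell\,\mathbb Eg-\sigma\mathbb E[\xi_ig]+\mathbf 1_{i=1}\frac\ell\sigma\mathbb Eg'=\Theta_*\Big\{(\ell+k)\mathbb Eg-\sigma\mathbb E[\xi_ig]+\frac{\ell+k}\sigma\mathbb E[(\xi_i+\bar\xi)g]\Big\}+o(\sqrt n).$$
The choice $g=1$ gives
$$\ell=\Theta_*(\ell+k)+o(\sqrt n). \tag{18}$$
Subtract $\mathbb Eg$ times (18), use $\Theta_*\to1$, and divide by $\ell/\sigma$, which is of order $\sqrt n$. This leaves
$$\mathbb E[(\xi_i+\bar\xi)g]=\mathbf 1_{i=1}\mathbb Eg'+o(1).$$
Averaging over $i$ gives $2\mathbb E[\bar\xi g]=\mathbb Eg'/k+o(1)$. The case $i=1$ then becomes
$$\mathbb E[\xi_1g(\xi_1)]=\Big(1-\frac1{2k}\Big)\mathbb Eg'(\xi_1)+o(1).$$

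Take any subsequence along which $1-1/(2k)\to v$ and $\xi_1$ converges in law. Second moments are bounded, so we may pass to the limit with $g(y)=e^{\mathrm iuy}$. The limiting characteristic function solves $\varphi'(u)=-vu\varphi(u)$, so the limit is $N(0,v)$.

**Step 5: the centring.** Since $\ell/(\ell+k)=\theta(\mu_2)$, equation (18) says that $F(\mu_2)=o(n^{-1/2})$. By the first inequality in (15), $n|\mu_1-z_1|=k|\mu_2-z_2|=o(\sqrt n)$. So we may centre at $nz_1$. ∎

### C.3 Proof of Corollary 2

Let $B>B_c$. By Theorem 3 and Lemma 1(c), the conjectured limit holds if and only if $k=o(\sqrt n)$, that is, if and only if $\delta<1/2$.

Let $B<B_c$. Then $r_1-S=A_{1+}$, and $\mu_2$ is bounded by Lemma 1(a) and (15). By (6) and a union bound, the probabilities $\mathbb P(A_{1+}>k\log^2n)$ are summable in $n$. The Borel–Cantelli lemma gives the almost sure limit for $\delta<1/2$, under any coupling of the tables.

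On the other hand, $A_{1+}$ is at least the number of positive corner cells in row 1. This number has mean $k\rho_2\gtrsim k$, and variance at most $k$ by Lemma 2(b). So for $\delta\ge1/2$, the ratio $A_{1+}/\sqrt n$ does not tend to zero even in probability. ∎

## D Proof of Theorem 4

Let $\rho_{ij}=\mathbb P(X_{ij}\ge1)$, $\mu_{ij}=\mathbb EX_{ij}$, $\zeta_{ij}=\theta(z_{ij})=\bar x_i\bar y_j$ and $M=\Lambda^{1/4}$.

**Step 1: effective sample sizes.** Put $u_i=\sum_j\rho_{ij}$, and let row 1 have the largest sum. Lemma 2(a) and (c) give $\rho_{1j}\ge\theta(c_j/m)$, so $u_1\ge\Lambda/2$.

Consider a row $i\ne1$. If all $\rho_{ij}\le1/2$, then $\mu_{ij}\le2\rho_{ij}$, so $u_i\ge r_i/2$. Otherwise fix $j$ with $\rho_{ij}>1/2$. By (4), $\mathbb E[Y_{ij}Y_{1l}]=\mathbb E[Y_{il}Y_{1j}]\le\rho_{il}$ for every $l$. Summing over $l$ and using Lemma 2(b) gives $u_i\ge u_1/2-\sqrt{u_1}$.

In both cases $u_i\gtrsim\Lambda$, and the same holds for columns. Taking $I,J$ to be all rows and all columns, we get $L\gtrsim\Lambda$ for every cell. Lemmas 3 and 4 then provide positive $x_i,y_j$ with $\rho_{ij}=x_iy_j(1+O(1/\Lambda))$ and
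$$\log\theta(\mu_{ij})=\log(x_iy_j)+e_{ij},\qquad |e_{ij}|\lesssim\frac1\Lambda+\min\Big(\frac{\mu_{ij}}\Lambda,\frac1{\mu_{ij}}\Big)\lesssim M^{-2}.$$

**Step 2: three kinds of cells.** Give row $i$ the position $h_i=\log(x_i/\bar x_i)$, and column $j$ the position $h_j'=\log(\bar y_j/y_j)$. Then
$$\log(\theta(\mu_{ij})/\zeta_{ij})=h_i-h_j'+e_{ij}.$$
The matrix
$$\Delta_{ij}=\mu_{ij}-z_{ij}=\frac{\theta(\mu_{ij})-\zeta_{ij}}{(1-\theta(\mu_{ij}))(1-\zeta_{ij})}$$
has zero margins. Call a cell *long* if $|h_i-h_j'|>2|e_{ij}|$. Call any other cell *light* if $\mu_{ij}\le M$, and *heavy* if $\mu_{ij}>M$.

- For a long cell, $\Delta_{ij}$ has the sign of $h_i-h_j'$, and $|\Delta_{ij}|\ge\frac14\zeta_{ij}\min(|h_i-h_j'|,1)$.
- For a light cell, $|e_{ij}|$ and $|h_i-h_j'|$ are $O(M^{-3})$. Both factors in the denominator of $\Delta_{ij}$ are $\gtrsim1/M$, so $|\Delta_{ij}|\lesssim\zeta_{ij}/M$.
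- For a heavy cell, $\log(x_iy_j)$ and $\log(\bar x_i\bar y_j)$ are both $O(1/M)$.

Every cell satisfies $x_iy_j\le1+O(1/\Lambda)$ and $\bar x_i\bar y_j<1$. So if rows $i$ and $i'$ both contain heavy cells, then $\log(x_i/x_{i'})$ and $\log(\bar x_i/\bar x_{i'})$ are $O(1/M)$. Consequently, the row and column positions of all heavy cells lie in one closed interval $H$ of length $O(1/M)$.

**Step 3: all positions are close.** Fix $\tau\notin H$. Say that a cell *crosses* if exactly one of $h_i,h_j'$ exceeds $\tau$. No heavy cell crosses. Sum $\Delta$ over the rows above $\tau$, and subtract its sum over the columns above $\tau$. This gives
$$\sum_{\text{crossing}}\operatorname{sign}(h_i-h_j')\Delta_{ij}=0.$$

Choose a row and a column independently, with probabilities proportional to $\bar x_i$ and $\bar y_j$. Let $h,h'$ be their positions. Step 2 shows that, for an absolute constant $K$,
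$$\mathbb E\big[\min(|h-h'|,1);\ \text{crossing}\big]\le\frac KM\,\mathbb P(\text{crossing}). \tag{19}$$

Let $\tau_1,\tau_2$ be medians of $h,h'$. If $|\tau_1-\tau_2|$ exceeds the length of $H$, choose $\tau\notin H$ strictly between them. The left side of (19) is then at least $\frac14\min(|\tau_1-\tau_2|,1)$. So in either case $|\tau_1-\tau_2|\lesssim1/M$.

Next take $\tau\notin H$ with $\tau\ge\max(\tau_1,\tau_2)+3K/M$, and put $P=\mathbb P(h>\tau)+\mathbb P(h'>\tau)$. The disjoint events $\{h>\tau,\ h'\le\tau_2\}$ and $\{h'>\tau,\ h\le\tau_1\}$ show that the left side of (19) is at least $3KP/(2M)$. The right side is at most $KP/M$. Hence $P=0$, and no position exceeds $\tau$.

Such a $\tau$ can be chosen within $O(1/M)$ of the medians, and the same argument applies below them. So all positions lie in an interval of length $O(1/M)$. Both $\rho_{ij}/\zeta_{ij}$ and $\theta(\mu_{ij})/\zeta_{ij}$ therefore equal $1+O(1/M)$, which proves the first claim.

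**Step 4: total variation.** The second claim is trivial unless $z_{ij}/M$ is below a small absolute constant. In that case Step 3 gives $\mu_{ij}\lesssim z_{ij}$. By Lemma 4 and (12),
$$d_{TV}(X_{ij},\mathrm{Geom}(z_{ij}))\lesssim\frac{z_{ij}(1+z_{ij})}\Lambda+|\theta(\mu_{ij})-\zeta_{ij}|\,(1+z_{ij})\lesssim\frac{z_{ij}}M.\qquad∎$$
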